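\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bbm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defn}[theo]{Definition}
\newcommand{\cc}{\mathscr C}
\newcommand{\cb}{\mathscr B}
\newcommand{\crr}{\mathscr R}
\newcommand{\cd}{\mathscr D}
\newcommand{\ch}{\mathscr H}
\newcommand{\cu}{\mathscr U}
\newcommand{\dic}{\mathcal G}
\newcommand{\app}{\mathcal A}
\newcommand{\mx}{\mathcal M}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbbm 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\vc}[1]{{\underline{#1}}}
\DeclareMathOperator{\card}{card}

\title[Bernstein inequalities without a filtration]{Bernstein inequalities without a filtration:\\ piecewise polynomials on rectangles and multivariate rational functions}
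\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$ and $d\ge1$. We study best $n$-term approximation in $L^p(\rr^d)$ from three dictionaries:
\begin{itemize}
\item $\cc$ -- polynomials of coordinate degree less than $r$, restricted to dyadic rectangles of all shapes,
\item $\cb$ -- the same polynomials, restricted to arbitrary rectangles,
\item $\crr$ -- products $\prod_{i=1}^d(x_i-z_i)^{-1}$ with arbitrary non-real poles.
\end{itemize}
For $\cc$ and $\crr$ we prove matching Jackson and Bernstein inequalities of every order, with no logarithmic factors. The approximation spaces of both dictionaries are therefore those of tensor product wavelet bases, and they are interpolation spaces between $L^p$ and spaces of dominating mixed smoothness. For rates $n^{-\alpha}$ with $\alpha<r$, the two dictionaries have the same approximation spaces. This extends to several variables the Pekarskii--Petrushev equivalence of rational and piecewise polynomial approximation.

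For $\cb$, the Bernstein inequality holds with $n$ replaced by $n(\log n)^{d-1}$, and this is optimal. Hence, unlike in one variable, free breakpoints are strictly more powerful than dyadic ones when $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear approximation of functions of one variable in $L^p$, $1<p<\infty$, is well understood. P.~Petrushev \cite{pet88} described the approximation spaces of free knot splines in terms of Besov spaces. A.A.~Pekarskii \cite{pek84,pek85} did this for rational functions; for the $BMO$ norm see V.V.~Peller \cite{peller} and S.~Semmes \cite{semmes}. For rates below the order of the splines, free knot splines, rational functions and wavelets turn out to have the same approximation spaces, cf.\ R.A.~DeVore \cite{dv}. In each case, the inverse theorem comes from a Bernstein inequality.

In several variables, the theory relies mostly on nested partitions. Dyadic cubes were treated by R.A.~DeVore, V.~Popov \cite{dvp} and Y.~Hu, K.~Kopotun, X.~Yu \cite{hky}. P.~Petrushev \cite{pet03} allowed any fixed sequence of anisotropic dyadic partitions, and showed that piecewise constants and the associated Haar system then give the same spaces. J.~Gulgowski, A.~Kamont, M.~Passenbrunner \cite{part1,part2,part3} passed to general binary filtrations. In \cite{part2} they found the geometric condition which is equivalent to the Bernstein inequality between piecewise polynomials and the local orthonormal system of the filtration. Nestedness allows one to rewrite a sum of $n$ terms as a sum of $O(n)$ terms living on disjoint atoms and rings. This fails for crossing rectangles, since $n$ of them can create about $n^d$ cells. For non-nested partitions subject to geometric restrictions, see M.~Lind, P.~Petrushev \cite{lp}.

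The paper \cite{pet03} also studies multivariate $n$-term rational approximation, that is, approximation by sums of products of univariate partial fractions. It bounds this error by errors of piecewise polynomial approximation. We are not aware of a matching inverse theorem in $L^p$ for $d\ge2$. For other rational kernels, the natural isotropic Bernstein inequalities are known to fail \cite{fail}.

Here we ask what becomes of the question of \cite{part2} if no filtration is fixed and all rectangles may be used at once, and we ask the same for rational functions. Our answer is in terms of tensor product wavelets. Approximation by these systems has been studied e.g.\ by P.-A.~Nitsche \cite{nitsche}, M.~Hansen, W.~Sickel \cite{hs}, and A.G.~Georgiadis, G.~Kyriazis, P.~Petrushev \cite{gkp}.

\subsection{Setting of the problem and formulation of the results}
Fix integers $d,r\ge1$ and $1<p<\infty$. Scalars are complex, $\ii$ is the imaginary unit, $L^p=L^p(\rr^d)$ and $\langle f,u\rangle=\int fu$. A \emph{rectangle} is a product $A=A^1\times\dots\times A^d$ of bounded half-open intervals. Let $\cd$ be the set of dyadic intervals in $\rr$, so that $\cd^d$ is the set of dyadic rectangles of all shapes. Let $S$ be the space of polynomials of degree less than $r$ in each variable. Our dictionaries are
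\begin{gather*}
\cc=\{f\one_A:f\in S,\ A\in\cd^d\},\qquad \cb=\{f\one_A:f\in S,\ A\text{ a rectangle}\},\\
\crr=\Big\{\prod_{i=1}^d(x_i-z_i)^{-1}:z_1,\dots,z_d\in\mathbb C\setminus\rr\Big\}.
\end{gather*}
Using products of real partial fractions with quadratic denominators instead of $\crr$ changes the number of terms only by a bounded factor.

For a dictionary $\dic$, let $\Sigma_n(\dic)$ consist of the linear combinations of at most $n$ of its elements, and let $E_n(f,\dic)$ be the $L^p$-distance from $f$ to $\Sigma_n(\dic)$. For $\alpha>0$ and $0<q\le\infty$, the space $\app_q^\alpha(\dic)$ is given by the quasi-norm
\[
\|f\|_p+\big\|(2^{k\alpha}E_{2^k}(f,\dic))_{k\ge0}\big\|_{\ell^q}.
\]

For $I\in\cd$ with left endpoint $\ell_I$, write $u_I(x)=u((x-\ell_I)/|I|)$. We use two orthogonal systems, indexed by $R\in\cd^d$.
\begin{itemize}
\item Consider the functions supported in $[0,1)$ that are polynomials of degree less than $r$ on each half and are orthogonal to all such polynomials. Let $\varphi^1,\dots,\varphi^r$ be a real orthonormal basis of this space, cf.\ \cite{alpert}. The system $\Phi$ consists of the functions $\varphi_R^\nu=\varphi^{\nu_1}_{R^1}\otimes\dots\otimes\varphi^{\nu_d}_{R^d}$, $\nu\in\{1,\dots,r\}^d$. Up to normalization, it is the tensor power of the local orthonormal system of the dyadic filtration. For $r=1$ it is the tensor Haar system $\ch$.
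\item Let $\psi$ be Meyer's wavelet \cite{meyer}, a real Schwartz function with spectrum in $\{2\pi/3\le|\xi|\le8\pi/3\}$. The system $\Psi$ consists of the functions $\psi_R=\psi_{R^1}\otimes\dots\otimes\psi_{R^d}$.
\end{itemize}
Depending on whether $\Theta=\Phi$ or $\Theta=\Psi$, put
\[
b_R(f)=|R|^{-1}\max_\nu|\langle f,\varphi_R^\nu\rangle|\qquad\text{or}\qquad b_R(f)=|R|^{-1}|\langle f,\psi_R\rangle|.
\]
For $\beta\ge0$ and a non-negative sequence $b=(b_R)_{R\in\cd^d}$, define
\begin{equation}\label{eq:norm}
[b]_\beta=\Big\|\Big(\sum_R(|R|^{-\beta}b_R)^\lambda\one_R\Big)^{1/\lambda}\Big\|_\tau,\qquad \frac1\tau=\beta+\frac1p,\quad\frac1\lambda=\beta+\frac12.
\end{equation}
Set $|f|_{\beta,\Theta}=[b(f)]_\beta$ and $Y^\beta(\Theta)=\{f\in L^p:|f|_{\beta,\Theta}<\infty\}$. For $\Theta=\Psi$, this is the wavelet quasi-norm of the homogeneous Triebel--Lizorkin space of dominating mixed smoothness $\dot S^\beta_{\tau,\lambda}F$, cf.\ \cite{gkp}. Constants implicit in $\lesssim$ and $\simeq$ may depend on $d,r,p$, the smoothness parameters and the wavelets. They never depend on $n$, the rectangles, the poles or the coefficients.

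Our main result is the following.

\begin{theo}\label{thm:main}
Let $(\dic,\Theta)$ be one of the pairs $(\cc,\Phi)$ and $(\crr,\Psi)$. For every $\beta>0$ and $n\geq1$,
\begin{align}
E_n(f,\dic)&\lesssim n^{-\beta}|f|_{\beta,\Theta},&&f\in Y^\beta(\Theta),\label{eq:J}\\
|g|_{\beta,\Theta}&\lesssim n^\beta\|g\|_p,&&g\in\Sigma_n(\dic).\label{eq:B}
\end{align}
Consequently, for $0<\alpha<\beta$ and $0<q\le\infty$,
\[
\app_q^\alpha(\dic)=\app_q^\alpha(\Theta)=(L^p,Y^\beta(\Theta))_{\alpha/\beta,q}.
\]
\end{theo}

For instance, let $p=2$ and $1/\tau=\alpha+1/2$. By the usual description of $n$-term approximation in an orthonormal basis \cite{dv}, $\app_\tau^\alpha(\crr)$ is then exactly the mixed Besov space $\dot S^\alpha_{\tau,\tau}B$, given by $\sum_R(|R|^{1/2}b_R(f))^\tau<\infty$.

\begin{theo}\label{thm:equal}
For $0<\alpha<r$ and $0<q\le\infty$, we have $\app_q^\alpha(\crr)=\app_q^\alpha(\cc)$.
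\end{theo}

\begin{theo}\label{thm:free}
Put $L_n=n(\log(n+1))^{d-1}$, and let $\dic\in\{\cc,\crr,\Phi,\Psi\}$.
\begin{itemize}
\item[(i)] For $\Theta\in\{\Phi,\Psi\}$, $\beta>0$ and $g\in\Sigma_n(\cb)$, we have $|g|_{\beta,\Theta}\lesssim L_n^\beta\|g\|_p$.
\item[(ii)] If $\alpha>0$ and $E_n(f,\cb)=O(n^{-\alpha})$, then $E_n(f,\dic)=O(n^{-\alpha}(\log n)^{\alpha(d-1)})$.
\item[(iii)] There is $c>0$ such that each $\Sigma_n(\cb)$ contains a function $g\ne0$ with $E_m(g,\dic)\ge c\|g\|_p$ for all $0\le m\le cL_n$.
\end{itemize}
In particular, the order of $L_n$ in (i) cannot be reduced. For $d\ge2$, the inclusion $\app_q^\alpha(\cc)\subset\app_q^\alpha(\cb)$ is strict for all $\alpha$ and $q$.
\end{theo}

Theorem~\ref{thm:free} is a sharp comparison, but not an exact description of $\app^\alpha_q(\cb)$. We do not treat $p\le1$ or $p=\infty$.

The replacement for atoms and rings is developed in Section~\ref{sec:peaks}. There we single out the \emph{peaks} of a coefficient sequence, and show that a Bernstein inequality follows once there are only $O(n)$ of them. Peaks are counted by test functions for $\cc$ in Section~\ref{sec:dyadic}, and by a rank estimate for $\crr$ in Section~\ref{sec:rational}. Section~\ref{sec:free} contains the proofs of Theorems~\ref{thm:equal} and~\ref{thm:free}.

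The idea of using the finite rank of Hankel forms with rational symbols goes back to \cite{peller,semmes}. Multiparameter Schatten class criteria for such forms can be found in K.~Bampouras, K.-M.~Perfekt \cite{bp}. For $p=2$, and in the range of exponents where they hold, they offer another route to \eqref{eq:B} for $\crr$. Our argument needs no such criterion and covers all $p$ and $\beta$.

\section{Definitions and preliminaries}

\subsection{Approximation spaces and maximal functions}
We begin with three standard facts. The first is contained in \cite[Chapter 7, Theorems 5.1 and 9.1]{dl}.

\begin{fact}\label{f:interp}
Let $Y\hookrightarrow L^p$ be a quasi-normed space, $0<\alpha<\beta$ and $0<q\le\infty$.
\begin{itemize}
\item[(i)] If $E_n(f,\dic)\lesssim n^{-\beta}\|f\|_Y$ for $f\in Y$, then $(L^p,Y)_{\alpha/\beta,q}\hookrightarrow\app_q^\alpha(\dic)$.
\item[(ii)] If $\|g\|_Y\lesssim n^\beta\|g\|_p$ for $g\in\Sigma_n(\dic)$, then $\app_q^\alpha(\dic)\hookrightarrow(L^p,Y)_{\alpha/\beta,q}$.
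\end{itemize}
\end{fact}

Let $\mx$ be the maximal operator with respect to all rectangles. Applying the Fefferman--Stein inequality \cite{fs} in each variable gives the next fact.

\begin{fact}\label{f:FS}
For $1<s,t<\infty$, we have $\|(\sum_j(\mx f_j)^t)^{1/t}\|_s\le C_{s,t,d}\|(\sum_j|f_j|^t)^{1/t}\|_s$.
\end{fact}

\begin{fact}\label{f:LP}
The systems $\Phi$ and $\Psi$ are unconditional bases of $L^p$, and for both of them $\|f\|_p\simeq[b(f)]_0$.
\end{fact}

For $d=1$, see \cite{meyer,part1}. The general case follows by Fubini's theorem, Khintchine's inequality and Fact~\ref{f:FS}.

\subsection{Jackson and Bernstein inequalities for sequences}
The functional $[\,\cdot\,]_\beta$ is monotone, and $[\,\cdot\,]_\beta^\mu$ is subadditive for $\mu=\min(1,\tau,\lambda)$. H\"older's inequality gives
\begin{equation}\label{eq:convex}
[b]_{\theta\beta}\le[b]_0^{1-\theta}[b]_\beta^\theta,\qquad0<\theta<1.
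\end{equation}
The following lemma is close to estimates in \cite{hs}, and its proof is in the spirit of the factorization arguments in \cite{fj}.

\begin{lem}\label{lem:seq}
Let $\beta>0$.
\begin{itemize}
\item[(i)] If $b$ has at most $n$ non-zero entries, then $[b]_\beta\le n^\beta[b]_0$.
\item[(ii)] If $[b]_\beta<\infty$ and $n\ge0$, there is $\Lambda\subset\cd^d$ with $\card\Lambda\le n$ and $[b\one_{\Lambda^c}]_0\lesssim(n+1)^{-\beta}[b]_\beta$.
\end{itemize}
\end{lem}
\begin{proof}
All sums below run over the rectangles with $b_R>0$. Put $a_R=|R|^{-\beta}b_R$ and $G=(\sum a_R^\lambda\one_R)^{1/\lambda}$. By H\"older's inequality,
\[
G\le\Big(\sum b_R^2\one_R\Big)^{1/2}\Big(\sum|R|^{-1}\one_R\Big)^\beta.
\]
The last sum has integral at most $n$ in case (i), so a second use of H\"older's inequality proves (i).

For (ii), assume $\|G\|_\tau=1$. The numbers $m_R=a_R^\lambda\int_RG^{\tau-\lambda}$ add up to $1$. Hence $\Lambda=\{R:m_R>1/(n+1)\}$ has at most $n$ elements. Let $R\notin\Lambda$. By Chebyshev's inequality, $|R|a_R^\lambda\le2(n+1)^{-1}G^{\lambda-\tau}$ on a set $U_R\subset R$ with $|U_R|\ge|R|/2$. Since $\lambda(1+2\beta)=2$, we have $b_R^2=a_R^\lambda(|R|a_R^\lambda)^{2\beta}$. Thus
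\[
\sum_{R\notin\Lambda}b_R^2\one_{U_R}\le\Big(\frac2{n+1}\Big)^{2\beta}G^{\lambda+2\beta(\lambda-\tau)}=\Big(\frac2{n+1}\Big)^{2\beta}G^{2\tau/p}.
\]
Now use $\one_R\le2\mx\one_{U_R}$ and Fact~\ref{f:FS}.
\end{proof}

Together with Facts~\ref{f:LP} and \ref{f:interp}, this gives the following.

\begin{co}\label{co:basis}
Let $\Theta\in\{\Phi,\Psi\}$, $\beta>0$ and $f\in Y^\beta(\Theta)$. For each $n\ge0$, some partial sum $f_n$ of the expansion of $f$, taken over at most $n$ rectangles, satisfies
\[
\|f-f_n\|_p\lesssim(n+1)^{-\beta}|f|_{\beta,\Theta}.
\]
In particular $Y^\beta(\Theta)\hookrightarrow L^p$. Moreover, $\app_q^\alpha(\Theta)=(L^p,Y^\beta(\Theta))_{\alpha/\beta,q}$ for $0<\alpha<\beta$.
\end{co}

\section{A counting condition for Bernstein inequalities}\label{sec:peaks}

In this section we reduce \eqref{eq:B} to a counting problem. Fix $\beta>0$, put $M=4(\beta+1)$, and choose $\gamma$ with $\max(1/p,1/2)<\gamma<1$. For $I,J\in\cd$, let
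\[
\omega(I,J)=\begin{cases}(1+|\ell_I-\ell_J|/|I|)^{-M},&\text{if }|J|\le16|I|,\\0,&\text{otherwise.}\end{cases}
\]
For $R,W\in\cd^d$, let $\omega(R,W)=\prod_i\omega(R^i,W^i)$. Define
\begin{equation}\label{eq:T}
(Tb)_R=\Big(\sum_W\omega(R,W)\Big(\frac{|W|}{|R|}\Big)^{2\gamma}b_W^2\Big)^{1/2}.
\end{equation}
The operator $T$ is monotone, subadditive and positively homogeneous.

\begin{lem}\label{lem:T}
We have $[Tb]_s\lesssim[b]_s$ for $s=0$ and for $s=\beta$.
\end{lem}
\begin{proof}
Let $\tau,\lambda$ be the exponents in \eqref{eq:norm} corresponding to $s$. Choose $t$ with
\[
s+\max(1/p,1/2)<1/t<s+\gamma.
\]
Then $t<\min(\tau,\lambda)\le2$, $Mt/2\ge2$, and $\eta:=(s+\gamma)t-1>0$. With $a_W=|W|^{-s}b_W$, we get
\[
\big(|R|^{-s}(Tb)_R\big)^t\le\sum_W\omega(R,W)^{t/2}\Big(\frac{|W|}{|R|}\Big)^{1+\eta}a_W^t.
\]
We say that $R$ has shape $\vc j\in\mathbb Z^d$ if $|R^i|=2^{-j_i}$ for all $i$. Let $F_{\vc j}$ be the sum of $a_W^t\one_W$ over all $W$ of shape $\vc j$. Take $R$ of shape $\vc j$ and $x\in R$. Only rectangles $W$ of shapes $\vc j+\vc k$ with all $k_i\ge-4$ contribute to the sum above. For $y$ in such a rectangle,
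\[
\omega(R,W)^{t/2}\lesssim\prod_i\big(1+|x_i-y_i|/|R^i|\big)^{-2}.
\]
The integral of $F_{\vc j+\vc k}(y)/|R|$ against this kernel is $\lesssim\mx F_{\vc j+\vc k}(x)$. Therefore
\[
\big(|R|^{-s}(Tb)_R\big)^t\lesssim\sum_{k_1,\dots,k_d\ge-4}2^{-\eta(k_1+\dots+k_d)}\mx F_{\vc j+\vc k}(x).
\]
Take the $\ell^{\lambda/t}$-norm in $\vc j$ and the $L^{\tau/t}$-norm in $x$. Both exponents exceed $1$, so Minkowski's inequality and Fact~\ref{f:FS} give $[Tb]_s^t\lesssim[b]_s^t$.
\end{proof}

From now on, fix $\varepsilon>0$ such that $\varepsilon[Tb]_s\le\frac12[b]_s$ for all $b$ and $s\in\{0,\beta\}$.

\begin{defn}
A rectangle $R\in\cd^d$ is a \emph{peak} of $b$ if $b_R>\varepsilon(Tb)_R$.
\end{defn}

\begin{prop}\label{prop:peaks}
If $[b]_0<\infty$ and $b$ has at most $N$ peaks, then $[b]_\beta\lesssim N^\beta[b]_0$.
\end{prop}
\begin{proof}
Let $P$ be the set of peaks. Then $b\le b\one_P+\varepsilon Tb$, and by iteration
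\[
b\le\sum_{k=0}^{m-1}(\varepsilon T)^k(b\one_P)+(\varepsilon T)^mb.
\]
Since $[(\varepsilon T)^mb]_0\le2^{-m}[b]_0$, the last term tends to $0$ in each coordinate. Monotone convergence now gives $[b]_\beta^\mu\le\sum_{k\ge0}2^{-k\mu}[b\one_P]_\beta^\mu$. It remains to apply Lemma~\ref{lem:seq}(i) to $b\one_P$.
\end{proof}

\section{Polynomials on dyadic rectangles}\label{sec:dyadic}

In this section $\Theta=\Phi$. Let $V_d$ be the linear span of the functions $\varphi_W^\nu$ with $W\subset[0,1)^d$. For $e\in V_d$, put
\[
\|e\|_*=\Big(\sum_{W,\nu}|W|^{-2\gamma}|\langle e,\varphi_W^\nu\rangle|^2\Big)^{1/2}.
\]
This norm is multiplicative on tensor products, and $\|\varphi^\nu\|_*=1$ in $V_1$. Expanding $e$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:pair}
|\langle g,e\rangle|\lesssim\|e\|_*\Big(\sum_{W\subset[0,1)^d}|W|^{2\gamma}b_W(g)^2\Big)^{1/2}.
\end{equation}

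\begin{lem}\label{lem:correct}
Let $B$ be a finite union of dyadic intervals $K_j\subset[0,1)$ with $\sum_j|K_j|^{1-\gamma}\le\delta\le1/2$. For each $\varphi\in\{\varphi^1,\dots,\varphi^r\}$, there is $e\in V_1$ with $e=\varphi$ on $B$ and $\|e\|_*\lesssim\delta$.
\end{lem}
\begin{proof}
We may assume that the $K_j$ are disjoint. They are proper subintervals of $[0,1)$, so $\varphi$ is a polynomial on each of them. The set $G=[0,1)\setminus B$ has measure at least $1/2$. Let $f_0$ be the orthogonal projection of $\varphi$ in $L^2(G)$ onto the polynomials of degree less than $r$. Then $\|f_0\|_{L^2(G)}\le1$, and Remez's inequality gives $|f_0|\lesssim1$ on $[0,1)$. Put
\[
e=\varphi-(\varphi-f_0)\one_G=f_0\one_{[0,1)}+\sum_j(\varphi-f_0)\one_{K_j}.
\]
This function is piecewise polynomial on a dyadic partition of $[0,1)$, and it is orthogonal to polynomials of degree less than $r$. Hence $e\in V_1$. Clearly $e=\varphi$ on $B$.

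Let $J\subset[0,1)$ be dyadic. The term $f_0\one_{[0,1)}$ is orthogonal to $\varphi_J^\nu$. The inner product of $(\varphi-f_0)\one_{K_j}$ with $\varphi_J^\nu$ vanishes unless $K_j\subsetneq J$, and its modulus is always $\lesssim|K_j|$. Thus
\[
\|e\|_*\lesssim\sum_j|K_j|\Big(\sum_{J\supset K_j}|J|^{-2\gamma}\Big)^{1/2}\lesssim\sum_j|K_j|^{1-\gamma}\le\delta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dyadic}
If $g\in\Sigma_n(\cc)$, then $b=b(g)$ has $\lesssim n$ peaks.
\end{prop}
\begin{proof}
Write $g=\sum_{j=1}^nf_j\one_{A_j}$ with $f_j\in S$ and $A_j\in\cd^d$. With $\sigma=(1-\gamma)/d$, define
\[
\rho(R)=\sum_{j:A_j\subset R}\Big(\frac{|A_j|}{|R|}\Big)^\sigma.
\]
A dyadic rectangle has exactly one ancestor of each coarser shape. Hence
\begin{equation}\label{eq:rho}
\sum_R\rho(R)=n(1-2^{-\sigma})^{-d}.
\end{equation}
We claim that
\begin{equation}\label{eq:local}
b_R\lesssim\rho(R)\Big(\sum_{W\subset R}\Big(\frac{|W|}{|R|}\Big)^{2\gamma}b_W^2\Big)^{1/2}\qquad\text{if }\rho(R)\le1/2.
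\end{equation}
Since $\omega(R,W)\ge2^{-Md}$ for $W\subset R$, the right hand side is $\lesssim\rho(R)(Tb)_R$. So \eqref{eq:local} shows that $\rho(R)\gtrsim1$ at every peak, and \eqref{eq:rho} gives the assertion.

To prove \eqref{eq:local}, rescale $R$ to $[0,1)^d$. For each $A_j\subset R$, select one shortest side $K_j$. It satisfies $|K_j|^{1-\gamma}\le|A_j|^\sigma$. Let $B_i$ be the union of the selected sides that have direction $i$. Fix $\nu$, and let $e_i$ be given by Lemma~\ref{lem:correct} for $B_i$, $\varphi^{\nu_i}$ and $\delta=\rho(R)$. Put
\[
v=(\varphi^{\nu_1}-e_1)\otimes\dots\otimes(\varphi^{\nu_d}-e_d).
\]
If $A_j\subset R$, then $v$ vanishes on $A_j$. If $A_j\not\subset R$, then some side $A_j^i$ contains $[0,1)$ or is disjoint from it. Integration in $x_i$ then gives $\langle f_j\one_{A_j},v\rangle=0$, because $\varphi^{\nu_i}-e_i\in V_1$. Consequently $\langle g,v\rangle=0$, that is,
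\[
\langle g,\varphi_R^\nu\rangle=\langle g,\varphi_R^\nu-v\rangle.
\]
Expanding the product, we see that $\|\varphi_R^\nu-v\|_*\le(1+C\rho(R))^d-1\lesssim\rho(R)$. Now \eqref{eq:pair} yields \eqref{eq:local}.
\end{proof}

\section{Rational functions}\label{sec:rational}

In this section $\Theta=\Psi$. Section~\ref{sec:rank} bounds the number of peaks by the rank of a matrix. In Section~\ref{sec:jackson} we prove the Jackson inequality and finish the proof of Theorem~\ref{thm:main}.

\subsection{Peaks and the rank of a Hankel form}\label{sec:rank}
Let $\cu^\pm$ be the set of continuous functions $u$ on $\rr$ with $|u(x)|\le(1+|x|)^{-M}$ and with spectrum in $\pm[1/2,8]$. Given a sign vector $\kappa\in\{+,-\}^d$, a \emph{$\kappa$-bump on $R$} is a function $u^1_{R^1}\otimes\dots\otimes u^d_{R^d}$ with $u^i\in\cu^{\kappa_i}$. Bumps extend to entire functions.

Fix $g=\sum_{j=1}^na_j\prod_i(x_i-z_{j,i})^{-1}\in\Sigma_n(\crr)$ and put $b=b(g)$. Suppose that $w\in L^1(\rr)$ has compact spectrum in $\pm(0,\infty)$. By Cauchy's formula, $\int w(x)(x-z)^{-1}\dif x$ equals $\pm2\pi\ii\,w(z)$ if $\pm\operatorname{Im}z>0$, and it vanishes for $z$ in the opposite half-plane. Thus, for each $\kappa$, there are numbers $a_j(\kappa)$ such that
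\begin{equation}\label{eq:rank}
\langle g,uv\rangle=\sum_{j=1}^na_j(\kappa)u(z_j)v(z_j)
\end{equation}
for any two $\kappa$-bumps $u,v$, on the same or on different rectangles.

\begin{lem}\label{lem:diag}
For each $R\in\cd^d$, there are a sign vector $\kappa(R)$ and $\kappa(R)$-bumps $u^{(R)},v^{(R)}$ on $R$ such that $|\langle g,u^{(R)}v^{(R)}\rangle|\gtrsim|R|b_R$.
\end{lem}
\begin{proof}
Split $\psi=\psi^++\psi^-$ into its parts with positive and negative spectrum. Let $\theta$ be a real Schwartz function with spectrum in $[-1/4,1/4]$ and $\int\theta^2=1$. Then
\[
\psi^\pm(x)=\int_\rr\big(\psi^\pm(x)e^{\mp\ii x}\theta(x-y)\big)\big(e^{\pm\ii x}\theta(x-y)\big)\dif y.
\]
As functions of $x$, both factors have spectrum in $\pm[1/2,8]$. Their moduli are bounded by constant multiples of $(1+|y|)^{-M-2}(1+|x|)^{-M}$ and $(1+|y|)^M(1+|x|)^{-M}$, respectively. Hence
\[
\psi^\pm=C\int_\rr u^yv^y\frac{\dif y}{(1+|y|)^2},\qquad u^y,v^y\in\cu^\pm.
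\]
Rescaling and taking tensor products, we represent $\psi_R$ as an integral of products $uv$ of two bumps on $R$ with a common sign vector. The total mass of the measure does not depend on $R$. The lemma follows by pairing with $g$.
\end{proof}

\begin{lem}\label{lem:off}
If $u$ and $v$ are $\kappa$-bumps on $R$ and $R'$, respectively, then
\[
|\langle g,uv\rangle|^2\lesssim\sum_W\omega(R,W)\,\omega(R',W)\,|W|^2b_W^2.
\]
\end{lem}
\begin{proof}
First take $u,v\in\cu^\pm$ with the same sign, $I,I'\in\cd$, and $h=\min(|I|,|I'|)$. The spectrum of $u_Iv_{I'}$ lies in $\pm[1/(2h),16/h]$. So for $J\in\cd$, the integral $\int\psi_Ju_Iv_{I'}$ vanishes unless
\begin{equation}\label{eq:scales}
h/8\le|J|\le16h.
\end{equation}
For such $J$, we have $|u_I(x)|\le\omega(I,J)(1+16|x-\ell_J|/|J|)^M$, and similarly for $v_{I'}$. Since $\psi$ decays rapidly,
\[
\Big|\int\psi_Ju_Iv_{I'}\Big|\lesssim|J|\,\omega(I,J)\,\omega(I',J).
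\]
Moreover, the sum of $\omega(I,J)\omega(I',J)$ over all $J$ satisfying \eqref{eq:scales} is $\lesssim1$. To see this, keep only the factor belonging to the shorter of $I,I'$.

Now expand $g$ with respect to $\Psi$, and apply these estimates in each variable. We get
\[
|\langle g,uv\rangle|\lesssim\sum_W\omega(R,W)\,\omega(R',W)\,|W|b_W,
\]
where the sides of $W$ are restricted by \eqref{eq:scales}. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next proof uses the familiar lower bound for the rank of a matrix in terms of its trace and its Hilbert--Schmidt norm, cf.\ N.~Alon \cite{alon}.

\begin{prop}\label{prop:rational}
If $g\in\Sigma_n(\crr)$, then $b=b(g)$ has $\lesssim n$ peaks.
\end{prop}
\begin{proof}
There are $2^d$ sign vectors. So it suffices to bound the cardinality of a finite set $P$ of peaks on which $\kappa(R)$ is constant. Note that $b_R>0$ on $P$. After multiplying $u^{(R)}$ by a unimodular constant, we may assume that $\langle g,u^{(R)}v^{(R)}\rangle>0$. Consider the matrix
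\[
\Gamma(R,R')=\frac{\langle g,u^{(R)}v^{(R')}\rangle}{(|R|b_R\,|R'|b_{R'})^{1/2}},\qquad R,R'\in P.
\]
By \eqref{eq:rank} its rank is at most $n$, and by Lemma~\ref{lem:diag} we have $\operatorname{tr}\Gamma\gtrsim\card P$. By Lemma~\ref{lem:off},
\[
\sum_{R,R'\in P}|\Gamma(R,R')|^2\lesssim\sum_Wb_W^2\Big(\sum_{R\in P}\omega(R,W)\frac{|W|}{|R|b_R}\Big)^2.
\]
For fixed $J$, the sum of $\omega(I,J)$ over the dyadic intervals $I$ of one given length is $\lesssim1$. Since $\gamma<1$, it follows that
\[
\sum_{R\in\cd^d}\omega(R,W)\Big(\frac{|W|}{|R|}\Big)^{2-2\gamma}\lesssim1.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:T} and the definition of a peak,
\[
\sum_{R,R'\in P}|\Gamma(R,R')|^2\lesssim\sum_{R\in P}\frac1{b_R^2}\sum_W\omega(R,W)\Big(\frac{|W|}{|R|}\Big)^{2\gamma}b_W^2=\sum_{R\in P}\frac{(Tb)_R^2}{b_R^2}\le\frac{\card P}{\varepsilon^2}.
\]
The trace is bounded by the sum of the singular values, and at most $n$ of these are non-zero. Therefore
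\[
(\card P)^2\lesssim(\operatorname{tr}\Gamma)^2\le n\sum_{R,R'\in P}|\Gamma(R,R')|^2\lesssim n\card P.\qedhere
\]
\end{proof}

\subsection{The Jackson inequality}\label{sec:jackson}
We need the following case of the estimate for smooth molecules \cite[Theorem 3.5]{fj}.

\begin{fact}\label{f:mol}
Let $\chi\in C^1(\rr)$, $\int\chi=0$ and $|\chi(x)|+|\chi'(x)|\le(1+|x|)^{-3}$. Then the map $\psi_I\mapsto\chi_I$, $I\in\cd$, extends to an operator on $L^p(\rr)$ of norm $\lesssim1$.
\end{fact}

\begin{prop}\label{prop:jackson}
For $f\in Y^\beta(\Psi)$, we have $E_n(f,\crr)\lesssim n^{-\beta}|f|_{\beta,\Psi}$.
\end{prop}
\begin{proof}
Write $\psi=F'$ with a Schwartz function $F$. In the variable $\zeta=(x-\ii)/(x+\ii)$, the function $(1+x^2)F(x)$ is infinitely differentiable on the unit circle. Its Fourier coefficients $c_k$ thus decay faster than any power, and
\[
\psi=\sum_{k\in\mathbb Z}c_k\chi^k,\qquad\chi^k=\frac{\dif}{\dif x}\frac{\zeta^k}{1+x^2}.
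\]
We have $\int\chi^k=0$ and $|\chi^k|+|(\chi^k)'|\lesssim(|k|+4)^2(1+|x|)^{-3}$. By Fact~\ref{f:mol}, the operator $U_k:\psi_I\mapsto\chi^k_I$ has norm $\lesssim(|k|+4)^2$ on $L^p(\rr)$, and $\sum_kc_kU_k$ is the identity. The function $\chi^k$ is rational, vanishes at infinity, and has at most $|k|+4$ poles counted with multiplicity, none of them real. Perturbing the poles, we see that it is an $L^p$-limit of linear combinations of $|k|+4$ fractions $(x-z)^{-1}$.

For $\vc k\in\mathbb Z^d$, put
\[
c_{\vc k}=\prod_ic_{k_i},\qquad N_{\vc k}=\prod_i(|k_i|+4),\qquad U_{\vc k}=U_{k_1}\otimes\dots\otimes U_{k_d}.
\]
By Fubini's theorem, $\|U_{\vc k}\|\lesssim N_{\vc k}^2$ on $L^p$, and $\sum c_{\vc k}U_{\vc k}$ is the identity. Each $U_{\vc k}\psi_R$ lies in the closure of $\Sigma_{N_{\vc k}}(\crr)$. Let $n_{\vc k}=\lfloor nN_{\vc k}^{-3}\rfloor$, and take the partial sums $f_{n_{\vc k}}$ from Corollary~\ref{co:basis}. Since $\sum n_{\vc k}N_{\vc k}\le n\sum N_{\vc k}^{-2}\le n$, the finite sum $\sum c_{\vc k}U_{\vc k}f_{n_{\vc k}}$ lies in the closure of $\Sigma_n(\crr)$. Hence
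\[
E_n(f,\crr)\le\sum_{\vc k}|c_{\vc k}|\,\|U_{\vc k}(f-f_{n_{\vc k}})\|_p\lesssim n^{-\beta}|f|_{\beta,\Psi}\sum_{\vc k}|c_{\vc k}|N_{\vc k}^{2+3\beta},
\]
and the last series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:B} follows from Propositions~\ref{prop:dyadic} and \ref{prop:rational}, combined with Proposition~\ref{prop:peaks} and Fact~\ref{f:LP}. For $\crr$, inequality \eqref{eq:J} is Proposition~\ref{prop:jackson}. For $\cc$, it follows from Corollary~\ref{co:basis}, because a partial sum with respect to $\Phi$ over $n$ rectangles belongs to $\Sigma_{2^dn}(\cc)$. Fact~\ref{f:interp} and Corollary~\ref{co:basis} identify the approximation spaces.
\end{proof}

\section{Polynomials on arbitrary rectangles}\label{sec:free}

We first estimate sums of local pieces by their square function, which already gives Theorem~\ref{thm:equal}. We then rewrite elements of $\Sigma_n(\cb)$ so that this square function is under control. Finally, we show that the resulting logarithm is necessary.

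\subsection{Sums of local pieces}

\begin{lem}\label{lem:pieces}
Let $\beta\ge1/2$ and $g=\sum_{j=1}^Nu_j$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $u_j=f_j\one_{A_j}$ with $f_j\in S$ and rectangles $A_j$, and $\Theta\in\{\Phi,\Psi\}$;
\item[(b)] $u_j$ is a multiple of $\psi_{A_j}$ with $A_j\in\cd^d$, $\Theta=\Phi$ and $\beta<r$.
\end{itemize}
Then, with $c_j=\|u_j\|_\infty$,
\[
|g|_{\beta,\Theta}\lesssim N^\beta\Big\|\Big(\sum_jc_j^2\one_{A_j}\Big)^{1/2}\Big\|_p.
\]
\end{lem}
\begin{proof}
Write $Gu=(\sum_R(|R|^{-\beta}b_R(u))^\lambda\one_R)^{1/\lambda}$, so that $|u|_{\beta,\Theta}=\|Gu\|_\tau$.

\textsc{Step 1: a single univariate piece.} Let $d=1$. In case (a), let $u=f\one_A$ with $|f|\le1$ on $A$, and in case (b), let $u=\psi_A$. Let $\delta=\delta(x)$ be the distance from $x$ to the endpoints of $A$. We claim that
\begin{equation}\label{eq:w}
Gu(x)\lesssim w_A(x):=\delta^{-\beta}(1+\delta/|A|)^{-1}.
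\end{equation}
Put $L=\beta+2$ and consider, for dyadic $I\ni x$, the estimate
\begin{equation}\label{eq:coef}
b_I(u)\lesssim\min(1,|A|/|I|)\,(1+\delta/|I|)^{-L}.
\end{equation}
After multiplication by $|I|^{-\beta}$, the right hand side decays geometrically on both sides of the scale $|I|\simeq\delta$. So the intervals satisfying \eqref{eq:coef} contribute $\lesssim w_A(x)$ to $Gu(x)$.

In case (a), all intervals satisfy \eqref{eq:coef}. For $\Theta=\Phi$ this holds because $b_I(u)=0$ unless $I$ contains an endpoint of $A$. For $\Theta=\Psi$ it is immediate from the decay of $\psi$ if $x\notin A$ or $|I|\ge|A|$. Otherwise, the vanishing moments give $\int_Af\psi_I=-\int_{\rr\setminus A}f\psi_I$, and we use in addition that $|f(y)|\lesssim(1+|y-x|/|I|)^r$.

In case (b), estimate \eqref{eq:coef} for $|I|>|A|$ follows from $b_I(u)\lesssim|I|^{-1}\int_I|\psi_A|$. For $|I|\le|A|$, Taylor's formula gives $b_I(u)\lesssim(|I|/|A|)^r(1+\delta/|A|)^{-L}$. As $\beta<r$, these intervals contribute $\lesssim|A|^{-\beta}(1+\delta/|A|)^{-L}\le w_A(x)$. This proves \eqref{eq:w}.

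\textsc{Step 2: a factorization of $w_A$.} Choose $\eta>0$ with $(1-2\eta)\min(p,p')>1$, where $p'=p/(p-1)$. With $s_A=\delta/|A|$, we have $w_A=h_AD_A^\beta$, where
\[
h_A=s_A^{-\eta}(1+s_A)^{2\eta-1},\qquad D_A=|A|^{-1}s_A^{\eta/\beta-1}(1+s_A)^{-2\eta/\beta}.
\]
Note that $\int D_A\lesssim1$. We show that for any intervals $A_j$ and any $c_j\ge0$,
\begin{equation}\label{eq:h}
\Big\|\Big(\sum_jc_j^2h_{A_j}^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_jc_j^2\one_{A_j}\Big)^{1/2}\Big\|_p.
\end{equation}
Let $3A$ be the concentric triple of $A$. Then $h_A\lesssim(\mx\one_A)^{1-\eta}+s_A^{-\eta}\one_{3A}$. The first term is handled by Fact~\ref{f:FS} with the exponents $p(1-\eta)$ and $2(1-\eta)$. For the second, let $v_j\ge0$ and $t=1/(1-2\eta)$. H\"older's inequality gives
\[
\sum_jc_j\int_{3A_j}s_{A_j}^{-\eta}v_j\lesssim\sum_jc_j|A_j|\Big(\frac1{|3A_j|}\int_{3A_j}v_j^t\Big)^{1/t}\le\int\sum_jc_j\one_{A_j}\big(\mx(v_j^t)\big)^{1/t}.
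\]
Since $t<\min(2,p')$, Fact~\ref{f:FS} bounds this by a multiple of the right hand side of \eqref{eq:h} times $\|(\sum v_j^2)^{1/2}\|_{p'}$. Duality gives \eqref{eq:h}.

\textsc{Step 3: conclusion.} For a rectangle $A$, define $w_A,h_A,D_A$ as tensor products of the univariate functions. Then \eqref{eq:h} remains true, as we can apply it in one variable after another. The operator $G$ is multiplicative on tensor products. In case (a), $u_j$ is a sum of $r^d$ tensor products of monomials rescaled to $A_j$, with coefficients of modulus $\lesssim c_j$. So $Gu_j\lesssim c_jw_{A_j}$ in both cases. As $\beta\ge1/2$, we have $\lambda\le1$, and therefore
\[
Gg\lesssim\Big(\sum_j(c_jw_{A_j})^\lambda\Big)^{1/\lambda}\le\Big(\sum_jc_j^2h_{A_j}^2\Big)^{1/2}\Big(\sum_jD_{A_j}\Big)^\beta.
\]
The last sum has integral $\lesssim N$. H\"older's inequality and \eqref{eq:h} finish the proof.
\end{proof}

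\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $g\in\Sigma_n(\Phi)$. The part of its expansion belonging to a rectangle $R$ consists of $2^d$ disjointly supported polynomial pieces, each bounded by a multiple of $b_R(g)$. So Lemma~\ref{lem:pieces}(a) and Fact~\ref{f:LP} give
\begin{equation}\label{eq:PhiPsi}
|g|_{\beta,\Psi}\lesssim n^\beta\|g\|_p,\qquad g\in\Sigma_n(\Phi),\quad\beta\ge1/2.
\end{equation}
Likewise, Lemma~\ref{lem:pieces}(b) gives
\begin{equation}\label{eq:PsiPhi}
|g|_{\beta,\Phi}\lesssim n^\beta\|g\|_p,\qquad g\in\Sigma_n(\Psi),\quad1/2\le\beta<r.
\end{equation}
Choose $\beta$ with $\max(\alpha,1/2)<\beta<r$. By Fact~\ref{f:interp}(ii) and Corollary~\ref{co:basis}, we get $\app_q^\alpha(\Phi)=\app_q^\alpha(\Psi)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Bernstein inequality for $\cb$}
Here we use local orthonormal systems for filtrations that depend on the function. Split an interval $\Omega$ finitely many times, each time cutting one of the current intervals in two. A corresponding local orthonormal system $(\phi_k)$ consists of an orthonormal basis of the polynomials of degree less than $r$ on $\Omega$, and of $r$ further functions for each split interval. These are supported in that interval, are polynomials of degree less than $r$ on its two parts, and are orthogonal to all such polynomials. The following is a case of \cite[Theorem 1.1]{part1}.

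\begin{fact}\label{f:uncond}
For all choices of signs, $\|\sum_k\pm a_k\phi_k\|_p\lesssim\|\sum_ka_k\phi_k\|_p$.
\end{fact}

The constant does not depend on the splitting. Otherwise, rescaled copies of a sequence of bad splittings, placed on disjoint intervals, would form a single filtration contradicting that theorem.

The construction in the next proof is modelled on the range trees of J.L.~Bentley \cite{bentley}.

\begin{prop}\label{prop:tree}
Each $g\in\Sigma_n(\cb)$ is a sum of $N\lesssim L_n$ functions $u_j=f_j\one_{A_j}\in\cb$ with $\|(\sum_j|u_j|^2)^{1/2}\|_p\lesssim\|g\|_p$.
\end{prop}
\begin{proof}
For $d=1$, cut $g$ at its breakpoints. Let $d\ge2$, and write $g=g_1+\dots+g_n$ with $g_m\in\cb$. For $i<d$, let $Z_i$ be the set of endpoints of the $i$th sides of the $n$ rectangles. Start with the convex hull of $Z_i$. Split each interval that has points of $Z_i$ in its interior at a median of these points, and repeat as long as possible. Each point then lies in $\lesssim\log(n+1)$ split intervals. Let $(\phi_k^i)$ be a corresponding local orthonormal system.

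Let $K$ be an interval with endpoints in $Z_i$, and let $f$ be a polynomial of degree less than $r$. Then $f\one_K$ lies in the span of $(\phi_k^i)$. Apart from the first $r$ coefficients, only split intervals with an endpoint of $K$ in their interior can contribute. So there are $\lesssim\log(n+1)$ non-zero coefficients.

Put $x'=(x_1,\dots,x_{d-1})$ and $\phi_{\vc k}=\phi^1_{k_1}\otimes\dots\otimes\phi^{d-1}_{k_{d-1}}$, and expand
\[
g(x)=\sum_{\vc k}\phi_{\vc k}(x')F_{\vc k}(x_d).
\]
Let $n_{\vc k}$ be the number of terms $g_m$ that contribute to $F_{\vc k}$. By the above, $\sum n_{\vc k}\lesssim L_n$. The function $F_{\vc k}$ is a polynomial on each of at most $2n_{\vc k}$ disjoint intervals and vanishes elsewhere. Thus $\phi_{\vc k}\otimes F_{\vc k}$ is a sum of at most $2^dn_{\vc k}$ disjointly supported elements of $\cb$. Let $(u_j)$ be the family of all these pieces. Then
\[
\sum_j|u_j|^2=\sum_{\vc k}|\phi_{\vc k}\otimes F_{\vc k}|^2.
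\]
Apply Fact~\ref{f:uncond} in each of the first $d-1$ variables, with independent random signs. Khintchine's inequality then gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(i) and (ii)]
The pieces from Proposition~\ref{prop:tree} are polynomials on rectangles, so $\|u_j\|_\infty\one_{A_j}\lesssim\mx u_j$. Fact~\ref{f:FS} and Lemma~\ref{lem:pieces}(a) give (i) for $\beta\ge1/2$. Smaller $\beta$ are covered by \eqref{eq:convex}.

For (ii), fix $\beta>\alpha$, and take $\Theta=\Phi$ if $\dic\in\{\cc,\Phi\}$ and $\Theta=\Psi$ otherwise. Choose $g_k\in\Sigma_{2^k}(\cb)$ with $\|f-g_k\|_p=O(2^{-k\alpha})$. Apply (i) to $g_0$ and to the differences $g_j-g_{j-1}$, and sum the $\mu$th powers. This gives $|g_k|_{\beta,\Theta}=O(L_{2^k}^\beta2^{-k\alpha})$. By the Jackson inequality,
\[
E_n(f,\dic)=O\big(2^{-k\alpha}(1+(L_{2^k}/n)^\beta)\big).
\]
It remains to choose $2^k\simeq n/(\log n)^{d-1}$.
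\end{proof}

\subsection{Sharpness of the logarithm}
The example is a difference of two discrepancy functions. For a set $Z$ of $n$ points in $[0,1)^d$, let
\[
\Delta_Z(x)=\frac1n\sum_{z\in Z}\prod_{i=1}^d\one_{[z_i,1)}(x_i)-x_1\cdots x_d\,\one_{[0,1)^d}(x).
\]
Put $\delta_n=n^{-1}(\log n)^{(d-1)/2}$. We use the following theorem of W.W.L.~Chen \cite{chen}.

\begin{fact}\label{f:chen}
For each $n\ge2$, there is a set $Z_n$ of $n$ points with $\|\Delta_{Z_n}\|_p\lesssim\delta_n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:free}(iii) and of the final assertions]
We begin with the Haar system, following the method of K.F.~Roth \cite{roth}. Choose $k$ with $2n\le2^k<4n$. The dyadic rectangles of volume $2^{-k}$ in $[0,1)^d$ have $J=\binom{k+d-1}{d-1}\simeq(\log n)^{d-1}$ different shapes. At least $J2^{k-1}$ of these rectangles contain no point of $Z_n$. For those, only the polynomial term contributes to the Haar coefficient, so $b_R(\Delta_{Z_n})=4^{-d}2^{-k}$.

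Subtracting an element of $\Sigma_m(\ch)$ with $m\le J2^{k-2}$ leaves at least $J2^{k-2}$ of these coefficients unchanged. Let $F$ be the sum of the characteristic functions of the corresponding rectangles. It is supported in the unit cube, $F\le J$ and $\int F\ge J/4$. Thus $\|F^{1/2}\|_p\ge\int F^{1/2}\ge J^{1/2}/4$. By Fact~\ref{f:LP}, there is $c_0>0$ with
\[
E_m(\Delta_{Z_n},\ch)\ge c_0\delta_n,\qquad m\le c_0L_n.
\]
By Fact~\ref{f:chen}, we can fix an integer $K$ such that $\|\Delta_{Z_{Kn}}\|_p\le c_0\delta_n/2$ for all $n\ge2$. Put $g=\Delta_{Z_n}-\Delta_{Z_{Kn}}$. The polynomial terms cancel, so $g\in\Sigma_{(K+1)n}(\cb)$ for every $r$. Moreover $\|g\|_p\simeq\delta_n$, and for some $c_1\in(0,1]$,
\begin{equation}\label{eq:haar}
E_m(g,\ch)\ge c_1\|g\|_p,\qquad m\le c_0L_n.
\end{equation}

To pass to the other dictionaries, write $\dic\to\dic'$ if for each $\eta>0$ there is an integer $H$ such that $E_{Hm}(u,\dic')\le\eta\|u\|_p$ for all $m$ and all $u\in\Sigma_m(\dic)$. This relation is transitive. Combine Corollary~\ref{co:basis} with \eqref{eq:B}, with \eqref{eq:PhiPsi}, and with \eqref{eq:PsiPhi} for $r=1$. We obtain
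\[
\cc\to\Phi\to\Psi\to\ch\qquad\text{and}\qquad\crr\to\Psi.
\]
Take $H$ corresponding to $\dic\to\ch$ and $\eta=c_1/8$. Suppose that $u\in\Sigma_m(\dic)$ and $\|g-u\|_p\le c_1\|g\|_p/2$. Then $\|u\|_p\le2\|g\|_p$, so $E_{Hm}(g,\ch)\le3c_1\|g\|_p/4$. By \eqref{eq:haar}, this forces $Hm>c_0L_n$.

This proves (iii) for $n\ge2(K+1)$, if we run the construction with $\lfloor n/(K+1)\rfloor$ in place of $n$. For the remaining $n$, decrease $c$ so that $cL_n<1$.

Finally, take $g$ from (iii) and $m=\lfloor cL_n\rfloor$. The Jackson inequality for $\Theta$ gives $|g|_{\beta,\Theta}\gtrsim L_n^\beta\|g\|_p$, so (i) is optimal. If $\app_q^\alpha(\cb)$ and $\app_q^\alpha(\cc)$ were equal, their quasi-norms would be equivalent by the closed graph theorem. We would then get $E_m(g,\cc)\lesssim(n/m)^\alpha\|g\|_p$. For $d\ge2$ and large $n$, this contradicts (iii).
\end{proof}

\begin{thebibliography}{99}
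\bibitem{alon} N.~Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.
\bibitem{alpert} B.K.~Alpert, A class of bases in $L^2$ for the sparse representation of integral operators, \emph{SIAM J. Math. Anal.} 24 (1993), 246--262.
\bibitem{bp} K.~Bampouras, K.-M.~Perfekt, Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions, arXiv:2409.04184.
\bibitem{bentley} J.L.~Bentley, Decomposable searching problems, \emph{Inform. Process. Lett.} 8 (1979), 244--251.
\bibitem{chen} W.W.L.~Chen, On irregularities of distribution, \emph{Mathematika} 27 (1980), 153--170.
\bibitem{dv} R.A.~DeVore, Nonlinear approximation, \emph{Acta Numer.} 7 (1998), 51--150.
\bibitem{dl} R.A.~DeVore, G.G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{dvp} R.A.~DeVore, V.A.~Popov, Free multivariate splines, \emph{Constr. Approx.} 3 (1987), 239--248.
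\bibitem{fail} Failure of isotropic Bernstein inequalities for Gaussian and rational kernels, preprint, arXiv:2612.06542.
\bibitem{fs} C.~Fefferman, E.M.~Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971), 107--115.
\bibitem{fj} M.~Frazier, B.~Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.
\bibitem{gkp} A.G.~Georgiadis, G.~Kyriazis, P.~Petrushev, Product Besov and Triebel--Lizorkin spaces with application to nonlinear approximation, \emph{Constr. Approx.} 53 (2021).
\bibitem{part1} J.~Gulgowski, A.~Kamont, M.~Passenbrunner, Properties of local orthonormal systems, Part I: Unconditionality in $L^p$, $1<p<\infty$, arXiv:2303.16470.
\bibitem{part2} J.~Gulgowski, A.~Kamont, M.~Passenbrunner, Properties of local orthonormal systems, Part II: Geometric characterization of Bernstein inequalities, arXiv:2304.05647.
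\bibitem{part3} J.~Gulgowski, A.~Kamont, M.~Passenbrunner, Properties of local orthonormal systems, Part III: Variation spaces, arXiv:2310.17309.
\bibitem{hs} M.~Hansen, W.~Sickel, Best $m$-term approximation and tensor products of Sobolev and Besov spaces -- the case of non-compact embeddings, \emph{East J. Approx.} 16 (2010).
\bibitem{hky} Y.~Hu, K.A.~Kopotun, X.M.~Yu, On multivariate adaptive approximation, \emph{Constr. Approx.} 16 (2000), 449--474.
\bibitem{lp} M.~Lind, P.~Petrushev, Nonlinear nonnested spline approximation, \emph{Constr. Approx.} 45 (2017).
\bibitem{meyer} Y.~Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{nitsche} P.-A.~Nitsche, Best $N$ term approximation spaces for tensor product wavelet bases, \emph{Constr. Approx.} 24 (2006), 49--70.
\bibitem{pek84} A.A.~Pekarskii, Inequalities of Bernstein type for derivatives of rational functions, and inverse theorems of rational approximation, \emph{Mat. Sb.} 124 (1984), 571--588.
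\bibitem{pek85} A.A.~Pekarskii, Classes of analytic functions determined by best rational approximations in $H_p$, \emph{Mat. Sb.} 127 (1985), 3--20.
\bibitem{peller} V.V.~Peller, Hankel operators of class $\mathfrak S_p$ and their applications, \emph{Mat. Sb.} 113 (1980), 538--581.
\bibitem{pet88} P.~Petrushev, Direct and converse theorems for spline and rational approximation and Besov spaces, in: \emph{Function Spaces and Applications}, Lecture Notes in Math. 1302, Springer, 1988, 363--377.
\bibitem{pet03} P.~Petrushev, Multivariate $n$-term rational and piecewise polynomial approximation, \emph{J. Approx. Theory} 121 (2003), 158--197.
\bibitem{roth} K.F.~Roth, On irregularities of distribution, \emph{Mathematika} 1 (1954), 73--79.
\bibitem{semmes} S.~Semmes, Trace ideal criteria for Hankel operators, and applications to Besov spaces, \emph{Integral Equations Operator Theory} 7 (1984), 241--281.
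\end{thebibliography}

\end{document}
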